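\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newcommand{\ep}{\varepsilon}
\newcommand{\vr}{\varrho}
\newcommand{\tvr}{\tilde\varrho}
\newcommand{\R}{\mathbb{R}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\tu}{\tilde{\mathbf{u}}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vg}{\mathbf{g}}
\newcommand{\vm}{\mathbf{m}}
\newcommand{\vU}{\mathbf{U}}
\newcommand{\vV}{\mathbf{V}}
\newcommand{\vF}{\mathbf{F}}
\newcommand{\St}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\Div}{\operatorname{div}}
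\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}

\title[Rotating fluids with waves of unbounded energy]{A singular limit for compressible rotating fluids with waves of unbounded energy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study weak solutions of the compressible Navier--Stokes system in a rotating slab, with Mach and Rossby numbers equal to $\ep$, when the data contain fast waves of amplitude $\ep^{-\alpha}$. The quasi-geostrophic limit proved by Feireisl, Gallagher and Novotn\'y for bounded data persists for smooth localized waves of amplitude $o(\ep^{-1/2})$. This is optimal: at amplitude $\ep^{-1/2}$ the waves change the initial potential vorticity of the limit by an explicit quadratic term. If the corrected potential vorticity converges, the limit holds for all $\alpha<2/3$. For waves independent of the vertical variable it holds in the whole low Mach number range $\alpha<1$.
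\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the behavior, as $\ep\to0$, of the system
\begin{gather}
\partial_t\vr+\Div(\vr\vu)=0,\label{i1}\\
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\frac1\ep\,\vg\times\vr\vu+\frac1{\ep^2}\nabla p(\vr)=\Div\St(\nabla\vu)\label{i2}
\end{gather}
for the density $\vr$ and the velocity $\vu$ of a rotating fluid, where
\[
\St(\nabla\vu)=\mu\Big(\nabla\vu+\nabla^t\vu-\frac23\Div\vu\,\mathbb I\Big),\quad\mu>0,\qquad\vg=[0,0,1].
\]
The fluid fills the slab $\R^2\times(0,D)$ and slips freely along its walls:
\begin{equation}\label{i3}
u_3=\St_{13}=\St_{23}=0\quad\text{for }x_3=0,D.
\end{equation}
The density at infinity is $1$, and $p'(1)=1$. Any other reference density and sound speed reduce to these by rescaling $\vr$, $x$ and $\vu$, since $D>0$ and $\mu>0$ are arbitrary.

We take initial data of the form
\begin{equation}\label{i4}
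\vr_{0,\ep}=1+\ep(a_\ep+r_{0,\ep}),\qquad\vu_{0,\ep}=\vw_\ep+\vv_{0,\ep}.
\end{equation}
They have two components:
\begin{itemize}
\item $[r_{0,\ep},\vv_{0,\ep}]$ is an ill-prepared datum in the usual sense, with bounded energy and no regularity;
\item $Y_\ep=[a_\ep,\vw_\ep]$ is smooth, but of size $\ep^{-\alpha}$.
\end{itemize}

The subscript $h$ refers to horizontal components. We write $\nabla_h^\perp=(-\partial_2,\partial_1)$ and $\curl_h\vu=\partial_1u_2-\partial_2u_1$, and $\langle\cdot\rangle$ is the mean over $x_3\in(0,D)$. Formally, the limits $r$ of $(\vr-1)/\ep$ and $\vU$ of $\vu$ obey
\begin{gather}
r=r(t,x_h),\qquad\vU=[\nabla_h^\perp r,0],\label{i5}\\
\partial_t(\Delta_hr-r)+\nabla_h^\perp r\cdot\nabla_h\Delta_hr=\mu\Delta_h^2r.\label{i6}
\end{gather}
Feireisl, Gallagher and Novotn\'y \cite{FGN} proved this for $Y_\ep=0$. In their theorem the initial value of $\Delta_hr-r$ is obtained from the data through the \emph{linear potential vorticity}
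\[
\Pi[X]=\langle\curl_h\vu-r\rangle,\qquad X=[r,\vu].
\]
A field with $\Pi[X]=0$ consists of fast waves, which disperse and leave no trace.

Our aim is to find how large these waves may be, and what happens when they are larger. The answer involves the bilinear form
\begin{equation}\label{i7}
\begin{gathered}
\vm(X,X')=\big\langle\eta[X]\,(\curl\vu')_h\big\rangle,\qquad X'=[r',\vu'],\\
\eta[X]=\int_0^{x_3}\big(\curl_h\vu-r-\Pi[X]\big)\dd x_3' .
\end{gathered}
\end{equation}
For a linear wave $X$, $\ep\eta[X]$ is the vertical displacement of the fluid. As the wave leaves, this displacement relaxes and tilts horizontal vorticity into the vertical. We show that the quantity passed on to the limit is
\[
\Pi[Y_\ep]-\ep\Div_h\vm(Y_\ep,Y_\ep).
\]

The results are stated in Section \ref{w}. Section \ref{a} bounds the distance from a weak solution to a large approximate wave. In Section \ref{aw} we prove dispersive estimates, construct this wave, and deduce strong convergence. Section \ref{c} identifies the limit and proves the optimality statements.

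\section{Preliminaries}\label{w}

As in \cite{FGN}, we replace \eqref{i3} by a symmetry condition on
\[
\Omega=\R^2\times(\R/2D\mathbb Z).
\]
In every field $X=[r,\vu]$, the components $r,u_1,u_2$ are even in $x_3$ and $u_3$ is odd. Sobolev norms refer to this $\Omega$. A field independent of $x_3$ is called \emph{planar}. We fix an arbitrary $T>0$ and write $L^aL^b$ for $L^a(0,T;L^b(\Omega))$, and similarly for other spaces.

The pressure satisfies $p'(1)=1$ and, for some $\gamma>3/2$,
\begin{equation}\label{p}
p\in C^1[0,\infty),\quad p(0)=0,\quad p'>0\text{ on }(0,\infty),\quad\lim_{\vr\to\infty}\frac{p'(\vr)}{\vr^{\gamma-1}}\in(0,\infty).
\end{equation}
Unless $Y_\ep\equiv0$, we also assume that $p$ is $C^\infty$ near $\vr=1$.

\subsection{Weak solutions}

Put
\[
H(\vr)=\vr\int_1^\vr\frac{p(z)}{z^2}\dd z,\qquad E(\vr,\tvr)=H(\vr)-H'(\tvr)(\vr-\tvr)-H(\tvr).
\]
The energy relative to a field $\tilde X=[\tilde r,\tu]$ is
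\[
\cE(\vr,\vu\,|\,\tilde X)=\int_\Omega\Big(\frac12\vr|\vu-\tu|^2+\frac1{\ep^2}E(\vr,1+\ep\tilde r)\Big)\dd x .
\]
A \emph{weak solution} is a pair $\vr\ge0$, $\vu\in L^2W^{1,2}$ with the following properties:
\begin{itemize}
\item \eqref{i1} and \eqref{i2} hold against test functions in $C_c^\infty([0,T)\times\Omega)$, with the initial values $\vr_{0,\ep}$ and $\vr_{0,\ep}\vu_{0,\ep}$;
\item for a.a. $\tau\in(0,T)$,
\begin{equation}\label{en}
\cE(\vr,\vu\,|\,0)(\tau)+\int_0^\tau\!\!\int_\Omega\St(\nabla\vu):\nabla\vu\dd x\dd t\le\cE(\vr_{0,\ep},\vu_{0,\ep}\,|\,0).
\end{equation}
\end{itemize}
Under \eqref{p}, such solutions are provided by the theory of \cite{Li,FNP}.

\subsection{Main result}

On the rough part of the data we assume
\begin{equation}\label{H1}
\begin{gathered}
\vr_{0,\ep}\ge0,\qquad\cE(\vr_{0,\ep},\vu_{0,\ep}\,|\,Y_\ep)\le c,\\
r_{0,\ep}\to r_0,\qquad\vr_{0,\ep}\vv_{0,\ep}\to\vU_0\quad\text{in distributions}.
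\end{gathered}
\end{equation}
On the large part we assume
\begin{equation}\label{H2}
\begin{gathered}
\|Y_\ep\|_{W^{s,q}(\Omega)}\le c\,\ep^{-\alpha},\\
\Pi[Y_\ep]-\ep\Div_h\vm(Y_\ep,Y_\ep)\to\Theta\quad\text{weakly in }W^{-1,2}(\R^2).
\end{gathered}
\end{equation}

\begin{Theorem}\label{T1}
Let $1\le q\le2$ and $\alpha\ge0$, and suppose that
\[
\text{\rm(a)}\ \ \alpha<\frac16+\frac1{2q},\qquad\text{or}\qquad\text{\rm(b)}\ \ \alpha<\frac1q\ \text{ and }Y_\ep\text{ is planar}.
\]
There is an integer $s=s(\alpha,q)$ with the following property. Let $\vr_\ep,\vu_\ep$ be weak solutions with data \eqref{i4} satisfying \eqref{H1} and \eqref{H2}. Then the whole family satisfies
\[
\vu_\ep\to\vU=[\nabla_h^\perp r,0]\quad\text{strongly in }L^2_{\rm loc}((0,T)\times\Omega),
\]
where $r$ is the unique solution of \eqref{i6} in the class
\begin{equation}\label{class}
L^\infty(0,T;W^{1,2}(\R^2))\cap L^2(0,T;W^{2,2}(\R^2))
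\end{equation}
such that
\begin{equation}\label{dat}
(\Delta_h-1)\,r(0,\cdot)=\Pi[r_0,\vU_0]+\Theta .
\end{equation}

More precisely, there are smooth fields $[\tilde r_\ep,\tu_\ep]$, determined by $Y_\ep$ and zero if $Y_\ep=0$, which tend to $0$ in $L^1L^\infty$ and in $L^2(\tau,T;L^\infty(\Omega))$ for each $\tau>0$, such that
\begin{align*}
\frac{\vr_\ep-1}\ep-\tilde r_\ep&\to r&&\text{weakly-$(*)$ in }L^\infty(L^2+L^{\min\{\gamma,2\}}),\\
\vu_\ep-\tu_\ep&\to\vU&&\text{weakly in }L^2W^{1,2}\text{ and strongly in }L^2((0,T)\times K)
\end{align*}
for every compact $K\subset\Omega$.
\end{Theorem}

Condition \eqref{H1} holds for small $\ep$ if $r_{0,\ep}$ and $\vv_{0,\ep}$ are bounded in $L^2\cap L^\infty$ and converge weakly. The case $Y_\ep=0$ therefore contains the theorem of \cite{FGN}, and it dispenses with the hypothesis $\curl_h\vU_0\in L^2$ used there for uniqueness. In case (b) only $Y_\ep$ is planar; the solutions are three-dimensional. In that case $\vm(Y_\ep,Y_\ep)=0$, and for $q=1$ we reach every power $\ep^{-\alpha}$ for which the actual Mach number $\ep^{1-\alpha}$ is small.

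The next theorem gives the exact amplitude up to which the waves can be ignored.

\begin{Theorem}\label{T2}
{\rm(i)} Let $1\le q<3/2$ and let $s=s(q)$ be large enough. Assume \eqref{H1}, $\Pi[Y_\ep]=0$ and
\[
\|Y_\ep\|_{W^{s,q}}=o(\ep^{-1/2}).
\]
Then the conclusions of Theorem \ref{T1} hold with $\Theta=0$.

{\rm(ii)} In {\rm(i)}, $o$ cannot be replaced by $O$. There is $Y\in C_c^\infty(\Omega)$ with $\Pi[Y]=0$ such that, for $Y_\ep=\ep^{-1/2}Y$ and $[r_{0,\ep},\vv_{0,\ep}]=0$, the velocities of any family of weak solutions converge to a limit $\vU\neq0$.

{\rm(iii)} For $q=2$ the range of $\alpha$ in case {\rm(b)} is optimal. There are planar $Y_\ep$ with $\Pi[Y_\ep]=0$ and $\|Y_\ep\|_{W^{s,2}}\le c(s)\ep^{-1/2}$ for all $s$ such that, for $[r_{0,\ep},\vv_{0,\ep}]=0$, no subsequence of $\vu_\ep$ converges in $L^2_{\rm loc}((0,T)\times\Omega)$.
\end{Theorem}

We do not claim that the range (a) is optimal. For $q=1$ it ends at $\alpha=2/3$, where cubic corrections to \eqref{H2} are expected. For $q=2$ the range $5/12\le\alpha<1/2$ is left open. The index $s$ is not optimized.

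\subsection{Related results}

The closest work is \cite{FGN}, where the waves are removed by the RAGE theorem. It has been extended to include the centrifugal force \cite{FGGN}, vanishing viscosity \cite{FN}, gravity \cite{DFSW}, and measure-valued solutions of the Euler system \cite{NT}. Ekman layers with stratification are treated in \cite{BFP}, and convergence rates for strong inviscid solutions in $\R^3$ in \cite{FLM}. To our knowledge, all results on the present limit require scaled data that remain bounded as $\ep\to0$. For incompressible rotating or stratified fluids in $\R^3$, Charve \cite{Ch1,Ch2} allows oscillating parts that grow like a negative power of $\ep$. In his setting they do not affect the limit.

Several ideas used below are known. Dispersive estimates were applied to weak solutions at low Mach number in \cite{DG}. The relative energy inequality comes from \cite{FJN}, and it is combined with dispersion in a rotating slab in \cite{FN}. Quadratic wave contributions to the potential vorticity are familiar from formal wave--mean flow theory \cite{BM,WY}. Case (b) uses Shatah's normal form \cite{Sh}; the Klein--Gordon structure of planar flows with zero relative vorticity was exploited for the inviscid shallow water system by Cheng and Xie \cite{CX}. The uniqueness proof is the classical one of Lions and Prodi \cite{LP}.

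\section{Uniform bounds}\label{a}

The right-hand side of \eqref{en} may be unbounded, so we measure the solution against an approximate one. A family $\tilde X=[\tilde r,\tu]$, depending on $\ep$ and lying in $C^1([0,T];W^{j,2})$ for all $j$, is called an \emph{admissible wave} if, with $\tvr=1+\ep\tilde r$,
\begin{equation}\label{a1}
\begin{gathered}
\partial_t\tvr+\Div(\tvr\tu)=\ep f,\\
\partial_t\tu+\tu\cdot\nabla\tu+\frac1\ep\,\vg\times\tu+\frac1{\ep^2}\nabla H'(\tvr)=\frac1{\tvr}\Div\St(\nabla\tu)+\vF,
\end{gathered}
\end{equation}
where
\begin{gather}
\ep\|\tilde X\|_{L^\infty W^{2,\infty}}+\|\tilde X\|_{L^1W^{2,\infty}}+\|[f,\vF]\|_{L^1(L^2\cap L^\infty)}\to0,\label{a2}\\
\|Y_\ep-\tilde X(0)\|_{L^2}\le c,\qquad\Pi[Y_\ep-\tilde X(0)]\to\Theta\ \text{ weakly in }W^{-1,2}.\label{a3}
\end{gather}

\begin{Proposition}\label{P}
Under the hypotheses of Theorem \ref{T1} there is an admissible wave, determined by $Y_\ep$ and zero if $Y_\ep=0$, with $\|t^{1/2}\tilde X\|_{L^2L^\infty}\to0$.
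\end{Proposition}

This is proved in Section \ref{con}. The rest of the convergence proof uses only admissibility, \eqref{H1}, and the property $\ep\|Y_\ep\|_{L^2\cap L^\infty}\to0$. We take $\ep$ small and usually omit it as an index.

Call $\{|\vr-1|\le1/2\}$ the \emph{essential} set and its complement the \emph{residual} set. By \eqref{p}, uniformly for $|\tvr-1|\le1/4$, the function $E(\vr,\tvr)$ is comparable to $|\vr-\tvr|^2$ on the first set and to $1+\vr^\gamma$ on the second. Consequently
\[
\cE(\vr,\vu\,|\,X')\le c\big(\cE(\vr,\vu\,|\,X)+\|X-X'\|_{L^2}^2\big)\quad\text{if }\ep|X|,\ \ep|X'|\le1/4 .
\]
Here the kinetic part on the residual set is handled by $\int_{\rm res}\vr\le c\ep^2\cE(\vr,\vu\,|\,X)$.

Apply this at $t=0$ with $X=Y_\ep$. For $X'=\tilde X(0)$ we see that $\cE(t):=\cE(\vr,\vu\,|\,\tilde X)(t)$ satisfies $\cE(0)\le c$. For $X'=0$ we see that the right-hand side of \eqref{en} is $o(\ep^{-2})$. Thus the measure of the residual set tends to zero uniformly in time, and
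\begin{equation}\label{a4}
\vr-1\to0\quad\text{in }L^\infty(L^2+L^{3/2}).
\end{equation}

Set
\begin{gather*}
\sigma=\frac{\vr-\tvr}\ep,\qquad\vv=\vu-\tu,\qquad\vV=\vr\vv,\\
\pi_\ep=\frac{p(\vr)-p'(\tvr)(\vr-\tvr)-p(\tvr)}{\ep^2}.
\end{gather*}
We have
\begin{equation}\label{a5}
\int_{\rm ess}\sigma^2\dd x+\frac1{\ep^2}\int_{\rm res}(1+\vr^\gamma)\dd x\le c\,\cE,\qquad\|\vv\|_{W^{1,2}}^2\le c\big(\cE+\|\nabla\vv\|_{L^2}^2\big).
\end{equation}
The second bound follows from $\|\vv\|_{L^2}^2\le4\cE+|{\rm res}|^{2/3}\|\vv\|_{L^6}^2$ and Sobolev's inequality.

Test \eqref{i2} with $\tu$ and \eqref{i1} with $\frac12|\tu|^2-\ep^{-2}(H'(\tvr)-H'(1))$, as we may by density, and combine the results with \eqref{en}. Since $\int\St(\nabla\vv):\nabla\vv\ge\mu\|\nabla\vv\|_{L^2}^2$, we obtain the relative energy inequality of \cite{FJN}:
\[
\cE(\tau)+\mu\int_0^\tau\|\nabla\vv\|_{L^2}^2\dd t\le\cE(0)+\int_0^\tau\mathcal R\dd t\quad\text{for a.a. }\tau,
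\]
where
\begin{align*}
\mathcal R={}&\int_\Omega\Big(\Div\St(\nabla\tu)-\vr\big(\partial_t\tu+\vu\cdot\nabla\tu+\tfrac1\ep\vg\times\tu\big)\Big)\cdot\vv\dd x\\
&+\frac1{\ep^2}\int_\Omega\Big((\tvr-\vr)\partial_tH'(\tvr)+(\tvr\tu-\vr\vu)\cdot\nabla H'(\tvr)\Big)\dd x\\
&-\frac1{\ep^2}\int_\Omega\big(p(\vr)-p(\tvr)\big)\Div\tu\dd x .
\end{align*}
Inserting \eqref{a1} and using $\tvr H''(\tvr)=p'(\tvr)$ gives
\begin{align*}
\mathcal R=-\int_\Omega\Big(&\vr(\vv\cdot\nabla\tu)\cdot\vv+\pi_\ep\Div\tu+\frac{\ep\sigma}{\tvr}\Div\St(\nabla\tu)\cdot\vv\\
&+\vr\vF\cdot\vv+H''(\tvr)\sigma f\Big)\dd x .
\end{align*}
This vanishes if $Y_\ep\equiv0$. Otherwise $p$ is smooth near $1$, so $\|\pi_\ep\|_{L^1}\le c\cE$. Treating $\vr\le3/2$ and $\vr>3/2$ separately, \eqref{a5} also gives $\int|\sigma||\vv|\le c(\cE^{1/2}\|\vv\|_{L^2}+\cE)$. Hence
\begin{align*}
|\mathcal R|\le{}&c\big(\|\nabla\tu\|_{L^\infty}+\|[f,\vF]\|_{L^2\cap L^\infty}\big)(1+\cE)\\
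&+c\,\ep\|\nabla^2\tu\|_{L^\infty}\big(\cE+\|\nabla\vv\|_{L^2}^2\big).
\end{align*}
By \eqref{a2} and Gronwall's lemma,
\begin{equation}\label{a6}
\|\cE\|_{L^\infty(0,T)}+\|\vv\|_{L^2W^{1,2}}\le c .
\end{equation}

It follows that the essential parts of $\sigma$ and $\vV$ are bounded in $L^\infty L^2$, while their residual parts are $O(\ep)$ in $L^\infty L^1$. The residual part of $\sigma$ is also bounded in $L^\infty L^{\min\{\gamma,2\}}$. By \eqref{a4} and \eqref{a6},
\begin{equation}\label{a7}
\vV-\vv\to0\ \text{ in }L^2L^1,\qquad(\vV-\vv)\otimes\vv\to0\ \text{ in }L^1L^1 .
\end{equation}
Along a subsequence, therefore, $\sigma\to r$ and $\vv\to\vU$ in the weak topologies of Theorem \ref{T1}, and $[r,\vU]\in L^\infty L^2$.

\section{Propagation of acoustic and inertial waves}\label{aw}

For $X=[r,\vu]$ define
\begin{gather*}
\cB X=[\Div\vu,\ \vg\times\vu+\nabla r],\qquad\cL X=[0,\ \Div\St(\nabla\vu)],\\
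\cD=\partial_t+\frac1\ep\cB-\cL .
\end{gather*}
In $L^2$ the operator $\cB$ is skew-adjoint and $\cL\le0$. The kernel of $\cB$ consists of the planar fields $[\varphi,\nabla_h^\perp\varphi,0]$. The orthogonal projection $Q$ onto it is given by $(\Delta_h-1)\varphi=\Pi[X]$. Thus $\Pi[QX]=\Pi[X]$, and $\|QX\|_{L^2}$ is comparable to $\|\Pi[X]\|_{W^{-1,2}}$. We put $Q^\perp=1-Q$.

\subsection{Spectrum of the propagator}

Expand $r,\vu_h$ in $\cos kx_3$ and $u_3$ in $\sin kx_3$, with $k\in\frac\pi D\{0,1,2,\dots\}$. Let $\xi$ be the Fourier variable dual to $x_h$, and $z=|\xi|$. For $M\ge2$, let $P_M$ be the projection onto the frequencies $z\le M$, $k\le M$.

For $k>0$ the symbol of $\cB$ is a $4\times4$ matrix. Its eigenvalues $\ii\omega$ solve $\omega^4-(1+z^2+k^2)\omega^2+k^2=0$, so they are $\pm\ii\omega_+$ and $\pm\ii\omega_-$, where
\[
\omega_\pm=\frac{R_+\pm R_-}2,\qquad R_\pm=\sqrt{z^2+k_\pm^2},\qquad k_\pm=|k\pm1| .
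\]
For $k=0$ the matrix is $3\times3$, with eigenvalues $0$ and $\pm\ii\omega_+=\pm\ii\sqrt{1+z^2}$.

Let $0<z\le M$ and $k\le M$, and let $\omega$ be a nonzero branch. Constants may depend on $D$. From $R_+^2-R_-^2=4k$ and $2\omega_\pm'=z(R_+^{-1}\pm R_-^{-1})$ we see that the eigenvalues are separated by at least $z/(cM^2)$, and by at least $1$ if $k=0$, and that
\begin{equation}\label{s1}
|\omega'(z)|\ge z/(cM^3).
\end{equation}
Next, $2\omega_\pm''=k_+^2R_+^{-3}\pm k_-^2R_-^{-3}$. Thus $|\omega''|\ge1/(cM^3)$, except when $\omega=\omega_-$ and $k\ne1$. In that case
\[
2(R_+R_-)^3\omega_-''=(k_+^{4/3}R_-^2)^{3/2}-(k_-^{4/3}R_+^2)^{3/2},
\]
and
\[
k_+^{4/3}R_-^2-k_-^{4/3}R_+^2=(k_+^{4/3}-k_-^{4/3})(z^2-z_*^2),\qquad z_*^2=\frac{(k_+k_-)^{4/3}}{k_+^{2/3}+k_-^{2/3}} .
\]
For the admissible $k\ne0,1$, the numbers $k_-$, $k_+-k_-$ and $z_*$ have a positive lower bound, and $z_*\le k+1$. So $\omega_-''$ changes sign only at $z_*$, and
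\begin{equation}\label{s2}
|\omega_-''(z)|\ge|z-z_*|/(cM^6).
\end{equation}

Write the symbol as $\cB=\sum_j\lambda_j\sP_j$, with orthogonal projections of rank one, and set
\[
\cL_0=\sum_j\sP_j\cL\sP_j=-\sum_j\nu_j\sP_j,\qquad\nu_j\ge0 .
\]
The separation of the eigenvalues gives $z|\partial_z\sP_j|+z|\partial_z\nu_j|\le cM^c$. By rotation invariance $\nu_j$ is radial, and the entries of $\sP_j$ are trigonometric polynomials of degree at most two in $\arg\xi$.

\subsection{Dispersive estimates}

\begin{Lemma}\label{L1}
For $\tau\in\R$ and $0\le t\le T$,
\begin{align*}
\|e^{-\tau\cB+t\cL_0}Q^\perp P_MX\|_{L^\infty}&\le cM^c\,\frac{\log(2+|\tau|)}{(1+|\tau|)^{5/6}}\,\|X\|_{L^1},\\
\|e^{-\tau\cB+t\cL_0}Q^\perp P_MX\|_{L^4}&\le cM^c\,\frac{\log(2+|\tau|)}{(1+|\tau|)^{1/2}}\,\|X\|_{L^1}.
\end{align*}
For planar $X$ the exponent $5/6$ may be replaced by $1$.
\end{Lemma}

\begin{proof}
We omit factors $cM^c$. It suffices to bound the convolution kernel on $\R^2$ for one $k$ and one branch, with $\tau\ge2$. The frequencies $z\le\tau^{-1/2}$ contribute at most $\tau^{-1}$ in $L^\infty$ and $1$ in $L^2$, hence $\tau^{-1/2}$ in $L^4$.

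Divide $[\tau^{-1/2},M]$ at the points $2^j\tau^{-1/2}$ and, if there is an inflection point, also at $z_*\pm2^j\tau^{-1/3}$, $j\ge0$. This gives $O(\log(M\tau))$ intervals $I$, each contained in some $[z_0,2z_0]$. Attach a number $d$ to $I$ as follows:
\begin{itemize}
\item $d=1$ if there is no inflection point;
\item $d=\tau^{-1/3}$ if $|z-z_*|\le\tau^{-1/3}$ on $I$;
\item otherwise $d=2^j\tau^{-1/3}$ is such that $d\le|z-z_*|\le2d$ on $I$.
\end{itemize}
The part $\Gamma_I$ of the kernel coming from $I$ satisfies $\|\Gamma_I\|_{L^2}\le d^{1/2}$. We claim that
\begin{equation}\label{ker}
\|\Gamma_I\|_{L^\infty}\le\tau^{-1}d^{-1/2}.
\end{equation}
This implies $\|\Gamma_I\|_{L^\infty}\le\tau^{-5/6}$ and $\|\Gamma_I\|_{L^4}\le\tau^{-1/2}$. Since $d=1$ for $k=0$, the lemma follows by summation.

The entries of $\Gamma_I(x_h)$ are combinations, with bounded coefficients, of
\[
\int_Ie^{\pm\ii\tau\omega(z)}b(z)J_l(z|x_h|)\,z\dd z,\qquad|l|\le2,\quad|b|+z|b'|\le1,
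\]
where $J_l$ is the Bessel function. We use van der Corput's lemma \cite[Ch.~VIII]{Ste}: if $|\phi^{(j)}|\ge\lambda$ on $I$, where $j=2$, or $j=1$ and $\phi'$ is monotone, then $|\int_Ie^{\ii\phi}\psi|\le c\lambda^{-1/j}(\|\psi\|_{L^\infty}+\|\psi'\|_{L^1})$.

Suppose $|x_h|\le\frac\tau2\inf_I|\omega'|$, and write $J_l$ as an integral over an angle $\theta$. By \eqref{s1}, the derivative of the phase $\pm\tau\omega+z|x_h|\cos\theta$ has modulus at least $\tau z_0$. It is monotone on at most two subintervals. The integral is thus at most $\tau^{-1}$, which suffices because $d\le cM$.

Otherwise $|x_h|\ge\tau z_0/(cM^3)$. Write $J_l(y)=e^{\ii y}j_+(y)+e^{-\ii y}j_-(y)$, where $|j_\pm|+y|j_\pm'|\le cy^{-1/2}$ for $y>0$. The amplitudes $b(z)j_\pm(z|x_h|)z$ have supremum and variation at most $\tau^{-1/2}$. If $|z-z_*|\le\tau^{-1/3}$ on $I$, the trivial bound $\tau^{-1/2}|I|$ gives \eqref{ker}. In the remaining cases $|\omega''|\ge d$, see \eqref{s2}, and the integral is at most $\tau^{-1/2}(\tau d)^{-1/2}$.
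\end{proof}

The $TT^*$ argument and Young's inequality in $\tau$ now give, for $N\ge1$,
\begin{equation}\label{str}
\|e^{-\tau\cB}Q^\perp P_MX\|_{L^2(0,N;L^\infty)}\le cM^cN^{1/12}\log(2+N)\,\|X\|_{L^2}.
\end{equation}
For planar $X$ the factor $N^{1/12}$ is absent.

Let $\Lambda=\ep^{-\delta}$, with $\delta>0$ to be chosen. We write $F\lesssim G$ if $F\le C\Lambda^cG$, where $C$ is independent of $\ep$ and \emph{$c$ is independent of both $\ep$ and $\delta$}. In particular $\log(1/\ep)\lesssim1$. A field is \emph{band-limited} if its frequencies are $O(\Lambda)$. For such fields we use without comment Bernstein's inequality $\|\nabla^jX\|_{L^b}\lesssim\|X\|_{L^a}$, $a\le b$.

Let $\cS(t)=\exp(t(-\cB/\ep+\cL))$, which is a contraction in $L^2$, and put
\[
\varpi(t)=\frac\ep{\ep+t}.
\]

\begin{Lemma}\label{L2}
Let $M=O(\Lambda)$ and $Z(t)=\cS(t)Q^\perp P_MX$. For $0\le t\le T$,
\begin{gather*}
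\|Z(t)\|_{L^\infty}\lesssim\varpi(t)^{5/6}\|X\|_{L^1},\qquad\|Z(t)\|_{L^4}\lesssim\varpi(t)^{1/2}\|X\|_{L^1},\\
\|Z\|_{L^2L^\infty}\lesssim\ep^{5/12}\|X\|_{L^2},\qquad\|QZ(t)\|_{L^2}\lesssim\ep\|X\|_{L^2}.
\end{gather*}
For planar $X$ the exponents $5/6$ and $5/12$ may be replaced by $1$ and $1/2$.
\end{Lemma}

\begin{proof}
Let $\cS_0(t)=\exp(t(-\cB/\ep+\cL_0))$ and $\cK=\sum_{i\ne j}\sP_i\cL\sP_j/(\lambda_i-\lambda_j)$. Since $[\cB,\cK]=\cL-\cL_0$,
\[
\cD\big((1+\ep\cK)\cS_0\big)=\ep(\cK\cL_0-\cL\cK)\cS_0 .
\]
The symbols of $\cS$ and $\cS_0$ are contractions. By Duhamel's formula and the separation of the eigenvalues, for $z,k\le M$ they satisfy
\begin{equation}\label{av}
|\cS-\cS_0|\lesssim\min\{1,\ep/z\},\qquad\text{and}\quad|\cS-\cS_0|\lesssim\ep\ \text{ if }k=0 .
\end{equation}
By Plancherel's theorem, $\|(\cS-\cS_0)Q^\perp P_MX\|_{L^2}\lesssim\ep\|X\|_{L^1}$. As $\ep\le c\varpi$, Lemma \ref{L1} gives the first two bounds. The fourth follows from \eqref{av} and $Q\cS_0Q^\perp=0$.

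For the third, use $(\partial_t+\cB/\ep)Q^\perp Z=Q^\perp\cL Z$ and $\|\cL Z\|_{L^1L^2}\lesssim\|X\|_{L^2}$. Duhamel's formula and \eqref{str} with $N=T/\ep$ bound $Q^\perp Z$, and the fourth estimate bounds $QZ$.
\end{proof}

\subsection{Construction of the large wave}\label{con}

We now prove Proposition \ref{P}. If $Y_\ep\equiv0$ we take $\tilde X=0$, so we may assume that $p$ is smooth near $1$. For an integer $\ell\ge2$ let
\[
\cN(X)=-\Big[\Div(r\vu),\ \vu\cdot\nabla\vu+\nabla\sum_{j=2}^\ell\frac{H^{(j+1)}(1)}{j!}\ep^{j-2}r^j\Big].
\]
By Taylor's formula, as long as $\ep\tilde r$ is small, the errors in \eqref{a1} satisfy
\begin{equation}\label{res}
|[f,\vF]|\le|\cD\tilde X-\cN(\tilde X)|+c\,\ep^{\ell-1}|\tilde r|^\ell|\nabla\tilde r|+c\,\ep|\tilde r||\nabla^2\tu| .
\end{equation}
The following identity shows that, along a linear fast wave, the forcing of the slow motion is $\ep$ times a time derivative.

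\begin{Lemma}\label{L3}
For every smooth $X=[r,\vu]$,
\[
\Pi[\cN(X)]=-\Div_h\big(\vm(\cB X,X)+\vm(X,\cB X)+\Pi[X]\langle\vu_h\rangle\big).
\]
Moreover, $\vm$ vanishes if one of its arguments is planar.
\end{Lemma}

\begin{proof}
Let $\zeta=\curl\vu$. From $\vu\cdot\nabla\vu=\zeta\times\vu+\frac12\nabla|\vu|^2$ we get
\[
\Pi[\cN(X)]=-\Div_h\big\langle(\zeta_3-r)\vu_h-u_3\zeta_h\big\rangle .
\]
Since $\curl(\vg\times\vu)=\vg\Div\vu-\partial_3\vu$, we have $\eta[\cB X]=-u_3$, and the horizontal vorticity of $\cB X$ is $-\partial_3\vu_h$. Hence $\vm(\cB X,X)=-\langle u_3\zeta_h\rangle$. As $\eta[X]=0$ at $x_3=0,D$, integration by parts gives
\[
\vm(X,\cB X)=\big\langle(\zeta_3-r-\Pi[X])\vu_h\big\rangle .
\]
This proves the identity. A planar field has $\eta=0$ and $\zeta_h=0$.
\end{proof}

\emph{Step 1: the iteration.} Choose the parameters
\begin{align*}
\text{in case (a):}&\quad\kappa=\tfrac16+\tfrac1{2q}-\alpha,&&A=\ep^{-2/3+\kappa},&&\ell=2;\\
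\text{in case (b):}&\quad\kappa=\tfrac1q-\alpha,&&A=\ep^{-1+\kappa},&&\ell\ge\max\{2,1/\kappa\}.
\end{align*}
In both cases $\ep A\le\ep^\kappa$. Split $Y_\ep=Y'+Y''$, where $Y'$ is the restriction of $Y_\ep$ to the set $\{|Y_\ep|>\ep^{\theta-\alpha}\}$. Take $\theta=1/(2q)$ in case (a) and $\theta=1/q$ in case (b). The $L^q$ bound in \eqref{H2} gives
\begin{equation}\label{split}
\|Y'\|_{L^1}\le cA,\qquad\|Y''\|_{L^2}\le\begin{cases}c\,\ep^{-5/12+\kappa}&\text{in case (a)},\\c\,\ep^{-1/2+\kappa}&\text{in case (b)}.\end{cases}
\end{equation}
Define band-limited fields by $Z_{-1}=0$ and
\[
\cD Z_j=Q^\perp\cN(Z_{j-1}),\qquad Z_j(0)=Q^\perp P_\Lambda Y_\ep\qquad(j\ge0).
\]
They are planar in case (b). We use the norm
\[
\|Z\|_*=\|(\ep+t)^{1/2}Z\|_{L^2L^\infty},\qquad\text{for which}\quad\|Z\|_{L^1L^\infty}\lesssim\|Z\|_* .
\]
We claim that, for each fixed $j$,
\begin{equation}\label{ind}
\|Z_j\|_{L^\infty L^2}\lesssim A,\qquad\|QZ_j\|_{L^\infty L^2}\lesssim\ep A,\qquad\|Z_j\|_*\lesssim\ep^\kappa .
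\end{equation}
For $j=0$ this follows from \eqref{split} and Lemma \ref{L2}, because $\|\varpi^{5/6}\|_*\lesssim\ep^{5/6}$ and $\|\varpi\|_*\lesssim\ep$.

Assume \eqref{ind} up to the index $j$, and put $e_i=\|\cN(Z_i)-\cN(Z_{i-1})\|_{L^1L^2}$. Since $\ep A\le1$, for $0\le i\le j$ we have
\[
e_i\lesssim\ep^\kappa\|Z_i-Z_{i-1}\|_{L^\infty L^2},\qquad\|Z_{i+1}-Z_i\|_{L^\infty L^2}\le e_i .
\]
Therefore
\begin{equation}\label{err}
e_i\lesssim\ep^{i\kappa}e_0\lesssim\ep^{(i+1)\kappa}A .
\end{equation}
By Duhamel's formula and Lemma \ref{L2}, the first two bounds in \eqref{ind} hold for $Z_{j+1}$. We prove the third separately in the two cases.

\emph{Step 2: case (a).} By Lemma \ref{L2}, $Y'$ contributes $\lesssim\ep^{1/2}A$ to $\|Z_0\|_{L^2L^4}$. Interpolating between $L^2L^\infty$ and $L^\infty L^2$, we see that $Y''$ contributes $\lesssim\ep^{5/24}\|Y''\|_{L^2}$. Both are $\lesssim\ep^{-5/24+\kappa}$. Since $\cN$ is quadratic,
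\[
e_0\lesssim\|Z_0\|_{L^2L^4}^2\lesssim\ep^{-5/12+2\kappa},
\]
and hence
\[
\|Z_{j+1}-Z_0\|_{L^2L^\infty}\lesssim\ep^{5/12}\sum_{i\le j}e_i\lesssim\ep^{2\kappa}.
\]
This closes the induction. Lemma \ref{L2} also gives $\|Z_0\|_{L^2L^\infty}\lesssim\ep^{-1/6+\kappa}$, so for each $j$
\begin{equation}\label{cub}
\ep A\,\|Z_j\|_{L^2L^\infty}^2\lesssim\ep^{3\kappa}.
\end{equation}

\emph{Step 3: case (b).} Let $\cN_2$ be the symmetric bilinear form of the quadratic part of $\cN$. For $k=0$ the nonzero eigenvalues are $\lambda_\pm=\pm\ii\omega$, with $\omega(\xi)=\sqrt{1+|\xi|^2}$. Let $\cT$ be the symmetric bilinear multiplier on planar fields with symbol
\[
\sum_{a,b,b'\in\{+,-\}}\frac{\sP_a(\xi+\xi')\,\cN_2\big(\sP_b(\xi)\,\cdot\,,\sP_{b'}(\xi')\,\cdot\,\big)}{\lambda_a(\xi+\xi')-\lambda_b(\xi)-\lambda_{b'}(\xi')}.
\]
Then $\cT(X,X')=Q^\perp\cT(Q^\perp X,Q^\perp X')$ and
\[
\cB\cT(X,X)-2\cT(\cB X,X)=Q^\perp\cN_2(Q^\perp X,Q^\perp X).
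\]
We have $(\omega(\xi)+\omega(\xi'))^2-\omega(\xi+\xi')^2\ge3$. Permuting the three frequencies, we see that all denominators have modulus at least $1/(c\Lambda)$ at frequencies $O(\Lambda)$. After a smooth cut-off, the symbol and its derivatives of any fixed order are thus $\lesssim1$, and so is the $L^1(\R^4)$ norm of its inverse Fourier transform. On band-limited fields, therefore, $\cT$ obeys H\"older's inequalities with $\le$ replaced by $\lesssim$.

Writing $Z=Z_j$, we compute
\[
\cD\big(Z_{j+1}-\ep\cT(Z,Z)\big)=F_1+Q^\perp F_2,
\]
where
\begin{align*}
F_1&=Q^\perp\cN_2(QZ,2Z-QZ)-2\ep\cT(\cL Z,Z)+\ep\cL\cT(Z,Z),\\
F_2&=\cN(Z)-\cN_2(Z,Z)-2\ep\cT(\cN(Z_{j-1}),Z).
\end{align*}
By the induction hypothesis,
\begin{gather*}
\|F_1\|_{L^1L^2}\lesssim\ep^{2\kappa},\qquad\|F_2(t)\|_{L^1}\lesssim\ep A^2\big(\|Z_j(t)\|_{L^\infty}+\|Z_{j-1}(t)\|_{L^\infty}\big),\\
\|\ep\cT(Z,Z)\|_*\lesssim\ep^{2\kappa},\qquad\|\ep\cT(Z,Z)(0)\|_{L^1}\lesssim\ep A^2 .
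\end{gather*}
For a function $\phi$ on $(0,T)$ we have $\|\varpi*\phi\|_*\lesssim\ep\|\phi\|_*$. This follows from $(\ep+t)^{1/2}\le(\ep+t-t')^{1/2}+(\ep+t')^{1/2}$ and Young's inequality. In Duhamel's formula we use the $L^2$ contraction property for $F_1$, and the planar $L^1$--$L^\infty$ estimate for $F_2$ and for $\ep\cT(Z,Z)(0)$. We obtain
\[
\|Z_{j+1}-Z_0\|_*\lesssim\ep^{2\kappa}+\ep^2A^2(1+\ep^\kappa)\lesssim\ep^{2\kappa},
\]
which closes the induction.

\emph{Step 4: the slow correction.} Fix an integer $n\ge1/\kappa$, so that $e_n\lesssim\ep^\kappa$ by \eqref{err}. Let $Z=Z_n$, with velocity component $\vu_Z$, and define
\[
\tilde X=Z+\Sigma,\qquad\Sigma=Q\Sigma,\quad\Pi[\Sigma]=\ep\Div_h\vm(Z,Z).
\]
In case (b), $\Sigma=0$. In case (a),
\begin{equation}\label{sig}
\|\Sigma(t)\|_{L^2\cap L^\infty}\lesssim\ep A\|Z(t)\|_{L^\infty}.
\end{equation}
In both cases $\|\tilde X\|_{L^\infty L^2}\lesssim A$ and $\|\tilde X(t)\|_{L^\infty}\lesssim\|Z(t)\|_{L^\infty}$. Since $\cB\Sigma=0$,
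\begin{align*}
\cD\tilde X-\cN(\tilde X)={}&Q^\perp\big(\cN(Z_{n-1})-\cN(Z)\big)+\big(\partial_t\Sigma-Q\cN(Z)\big)\\
&-\big(\cL\Sigma+\cN(Z+\Sigma)-\cN(Z)\big).
\end{align*}
We show that each of the three terms is $\lesssim\ep^\kappa$ in $L^1L^2$. The first is at most $e_n$. The third occurs only in case (a), where \eqref{sig} bounds it by $\ep A(\|Z\|_{L^1L^\infty}+\|Z\|^2_{L^2L^\infty})$, and \eqref{cub} applies.

The second term lies in the kernel of $\cB$. Write $\ep\partial_tZ=-\cB Z+\ep G$, with $G=\cL Z+Q^\perp\cN(Z_{n-1})$. By Lemma \ref{L3},
\[
\Pi[\partial_t\Sigma-Q\cN(Z)]=\Div_h\big(\Pi[Z]\langle(\vu_Z)_h\rangle+\ep\vm(G,Z)+\ep\vm(Z,G)\big).
\]
The first product is $\lesssim\ep A\,\ep^\kappa$ in $L^1L^2$ by \eqref{ind}. The other two vanish in case (b). In case (a) they are
\[
\lesssim\ep A\int_0^T\|Z\|_{L^\infty}\big(1+\|Z_{n-1}\|_{L^\infty}\big)\dd t\lesssim\ep^\kappa
\]
by \eqref{ind} and \eqref{cub}. Being band-limited, $\cD\tilde X-\cN(\tilde X)$ is also $\lesssim\ep^\kappa$ in $L^1L^\infty$.

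It remains to estimate the last two terms of \eqref{res} in $L^1(L^2\cap L^\infty)$. The viscous one is $\lesssim\ep A\,\ep^\kappa$. The Taylor remainder is $\lesssim\ep^{3\kappa}$ in case (a), by \eqref{cub}, and $\lesssim(\ep A)^{\ell-1}A\ep^\kappa\le\ep^\kappa$ in case (b).

Thus $\|\tilde X\|_*$ and all norms in \eqref{a2} are at most $C\ep^{\kappa-c\delta}$, with $c$ independent of $\delta$. We fix $\delta<\kappa/c$. This also makes $\ep\tilde r$ uniformly small, as \eqref{res} requires.

\emph{Step 5: the initial value.} So far only the $L^q$ norm of $Y_\ep$ has been used. Choose $s>5+1/\delta$. Since $W^{s,q}\subset W^{s-2,2}$,
\[
\|Y_\ep-P_\Lambda Y_\ep\|_{W^{3,2}}\le c\Lambda^{5-s}\ep^{-\alpha}\to0 .
\]
Hence $Q^\perp(Y_\ep-\tilde X(0))\to0$ in $L^2$. The form $\vm$ maps $W^{3,2}\times W^{3,2}$ into $L^2$ and ignores planar fields, so
\begin{align*}
\Pi[Y_\ep-\tilde X(0)]&=\Pi[Y_\ep]-\ep\Div_h\vm(P_\Lambda Y_\ep,P_\Lambda Y_\ep)\\
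&=\Pi[Y_\ep]-\ep\Div_h\vm(Y_\ep,Y_\ep)+o(1)\quad\text{in }W^{-1,2}.
\end{align*}
Together with \eqref{H2}, this gives \eqref{a3}. Proposition \ref{P} is proved.

\subsection{Strong convergence of the velocity}\label{sc}

We return to the notation of Section \ref{a} and put $y=[\sigma,\vV]$. Combining \eqref{i1}, \eqref{i2} and \eqref{a1}, we obtain, in the weak sense up to $t=0$,
\begin{equation}\label{y}
\partial_ty+\frac1\ep\cB y=\big[0,\ \Div\St(\nabla\vv)-\Div(\vV\otimes\vv)-\nabla\pi_\ep\big]-J,
\end{equation}
where the two components of $J$ are $\Div(\sigma\tu)+f$ and
\begin{align*}
&\Div(\vV\otimes\tu)+\vV\cdot\nabla\tu+\nabla\Big(\sigma\frac{p'(\tvr)-1}\ep\Big)\\
&\qquad-\sigma H''(\tvr)\nabla\tilde r+\frac{\ep\sigma}{\tvr}\Div\St(\nabla\tu)+\vr\vF .
\end{align*}
Since $y$ is bounded in $L^\infty(L^2+L^1)$, \eqref{a2} implies $J\to0$ in $L^1W^{-3,2}$.

Moreover, $\ep\pi_\ep\to0$ in $L^\infty(L^2+L^1)$, even if $p$ is only $C^1$. Indeed, for every $\beta>0$,
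\[
\ep|\pi_\ep|\le\beta|\sigma|+c(\beta)\ep^{-1}E(\vr,\tvr).
\]
Hence, for fixed $M$,
\[
G_\ep:=(\ep\partial_t+\cB)P_My\to0\quad\text{in }L^1L^2,
\]
while $P_My$ is bounded in $L^\infty L^2$. In particular $\cB[r,\vU]=0$. This is \eqref{i5}, and it shows that $r$ belongs to the class \eqref{class}.

Divide $(0,T)$ into at most $1+T/(\ep N)$ intervals $I$ of length at most $\ep N$. On each of them, Duhamel's formula and \eqref{str} give
\[
\|Q^\perp P_My\|_{L^1(I;L^\infty)}\le c(M)\,\ep N^{2/3}\big(1+\ep^{-1}\|G_\ep\|_{L^1(I;L^2)}\big).
\]
Sum over $I$, let $\ep\to0$, and then let $N\to\infty$. We find that $Q^\perp P_My\to0$ in $L^1L^\infty$. It is bounded in $L^\infty L^\infty$, so it also tends to zero in $L^2L^\infty$.

The projection $Q$ annihilates $\cB y$ and $[0,\nabla\pi_\ep]$. Thus $QP_My$ is bounded in $W^{1,1}(0,T;L^2)\cap L^\infty W^{1,2}$, and so it is precompact in $L^2((0,T)\times K)$. With \eqref{a7}, we conclude that $P_M\vv\to P_M\vU$ in that space. Finally, $\|\vv-P_M\vv\|_{L^2L^2}\le c/M$ by \eqref{a6}. Therefore
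\begin{equation}\label{strong}
\vv\to\vU\quad\text{in }L^2((0,T)\times K)\text{ for every compact }K\subset\Omega .
\end{equation}

\section{The limit system}\label{c}

\subsection{Identification of the limit}\label{id}

The initial value of $y$ is
\[
y(0)=[r_{0,\ep},\vr_{0,\ep}\vv_{0,\ep}]+\big(Y_\ep-\tilde X(0)\big)+\big[0,(\vr_{0,\ep}-1)(\vw_\ep-\tu(0))\big].
\]
The last term tends to zero in $L^1$. On the essential set its two factors are $o(1)$ and $O(1)$ in $L^2$. On the residual set they are $O(\ep^2)$ in $L^1$ and $o(1/\ep)$ in $L^\infty$. By \eqref{H1} and \eqref{a3},
\[
\Pi[y(0)]\to\Pi_0:=\Pi[r_0,\vU_0]+\Theta\quad\text{in distributions}.
\]
Here $r_0,\vU_0\in L^2$ by the energy bound in \eqref{H1}, so $\Pi_0\in W^{-1,2}(\R^2)$.

Test \eqref{y} with $[\varphi,\nabla_h^\perp\varphi,0]$, where $\varphi\in C_c^\infty([0,T)\times\R^2)$. The singular term and the pressure drop out. By \eqref{a7} and \eqref{strong}, the limit is
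\begin{multline}\label{wk}
\int_0^T\!\!\int_{\R^2}\Big(r\,\partial_t\varphi+\nabla_hr\cdot\nabla_h\partial_t\varphi+\vU_h\otimes\vU_h:\nabla_h\nabla_h^\perp\varphi\\
-\mu\Delta_hr\,\Delta_h\varphi\Big)\dd x_h\dd t=\Pi_0\big(\varphi(0,\cdot)\big).
\end{multline}
This is the weak form of \eqref{i6} and \eqref{dat}.

\subsection{Uniqueness in the energy class}\label{un}

Let $r$ be a solution of \eqref{wk} in the class \eqref{class}. Ladyzhenskaya's inequality $\|\phi\|_{L^4}^2\le c\|\phi\|_{L^2}\|\nabla_h\phi\|_{L^2}$ gives $\vU_h\otimes\vU_h\in L^2L^2$. Hence $(1-\Delta_h)\partial_tr\in L^2W^{-2,2}$, that is, $\partial_tr\in L^2L^2$. Thus $r\in C([0,T];W^{1,2})$, and the equation may be tested with any function in $L^2W^{2,2}$.

Let $\phi=r_1-r_2$ be the difference of two such solutions, and $\vw=\nabla_h^\perp\phi$. Testing with $\phi$ gives
\begin{align*}
\frac12\frac{\mathrm d}{\mathrm dt}\|\phi\|_{W^{1,2}}^2+\mu\|\nabla_h\vw\|_{L^2}^2&=-\int_{\R^2}(\vw\cdot\nabla_h\nabla_h^\perp r_1)\cdot\vw\dd x_h\\
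&\le\mu\|\nabla_h\vw\|_{L^2}^2+c\|r_1\|_{W^{2,2}}^2\|\phi\|_{W^{1,2}}^2 .
\end{align*}
Since $\phi(0)=0$, Gronwall's lemma yields $\phi=0$. The limit is therefore the same for all subsequences. Together with Proposition \ref{P} and \eqref{strong}, this proves Theorem \ref{T1}.

\subsection{Optimality}

It remains to prove Theorem \ref{T2}.

(i) Since $q<3/2$, case (a) allows $\alpha=1/2$. Moreover
\[
\ep\|\vm(Y_\ep,Y_\ep)\|_{L^2}\le c\,\ep\|Y_\ep\|_{W^{s,q}}^2\to0,
\]
so \eqref{H2} holds with $\Theta=0$.

(ii) Let $k=\pi/D$, and choose $\phi_1,\phi_2\in C_c^\infty(\R^2)$ with $\nabla_h\phi_1\cdot\nabla_h^\perp\phi_2\not\equiv0$. Set
\[
Y=\big[-k\phi_1\cos kx_3,\ 0,\ 0,\ \phi_2\sin kx_3\big].
\]
Then $\Pi[Y]=0$ and $\eta[Y]=\phi_1\sin kx_3$, and the horizontal vorticity is $-\nabla_h^\perp\phi_2\sin kx_3$. So $\vm(Y,Y)=-\frac12\phi_1\nabla_h^\perp\phi_2$. Theorem \ref{T1} applies to $Y_\ep=\ep^{-1/2}Y$, with $q=1$ and $\alpha=1/2$, and gives
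\[
(\Delta_h-1)\,r(0,\cdot)=\tfrac12\nabla_h\phi_1\cdot\nabla_h^\perp\phi_2\neq0 .
\]
As $r\in C([0,T];W^{1,2})$, we conclude that $\vU\ne0$.

(iii) Let $Y\ne0$ be a planar Schwartz field with compact spectrum and $QY=0$. Fix $t_0\in(0,T)$ and set
\[
Y_\ep=\ep^{-1/2}e^{t_0\cB/\ep}Y .
\]
These data satisfy the stated bounds and focus at time $t_0$. Run the iteration of Section \ref{con} with $\kappa=1/2$, $A=\ep^{-1/2}$ and $\ell=2$. By \eqref{av},
\[
\big\|Z_0(t)-\ep^{-1/2}e^{-(t-t_0)\cB/\ep+t\cL_0}Y\big\|_{L^2}\lesssim\ep^{1/2},
\]
so Lemma \ref{L1} gives $\|Z_0\|_{L^1L^\infty}\lesssim\ep^{1/2}$. It follows in turn that
\[
e_0\lesssim1,\qquad\|Z_1-Z_0\|_{L^2L^\infty}\lesssim\ep^{1/2},\qquad e_1\lesssim\ep^{1/2}.
\]
Thus $Z_1$ satisfies \eqref{ind} with $\|\cdot\|_*$ replaced by the norm of $L^1L^\infty$. These bounds are all that Step 4 uses to prove \eqref{a2} in the planar case. Since $Z_1(0)=Y_\ep$ for small $\ep$, the wave $\tilde X=Z_1$ is admissible with $\Theta=0$, once $\delta$ is small.

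By Sections \ref{a}, \ref{sc}, \ref{id} and \ref{un}, $\vu_\ep-\tu_\ep\to0$ in $L^2((0,T)\times K)$. In particular $\vu_\ep\to0$ in $L^1((0,T)\times K)$. On the other hand, the substitution $t=t_0+\ep\tau$ gives
\[
\int_{t_0-\ep}^{t_0+\ep}\!\int_K|\vu_\ep|^2\dd x\dd t\to\int_{-1}^1\!\int_K|\vu_*(\tau)|^2\dd x\dd\tau,
\]
where $\vu_*$ is the velocity component of $e^{-\tau\cB+t_0\cL_0}Y$. A solution of $\partial_\tau X+\cB X=0$ in $L^2$ whose velocity vanishes on a time interval has $\nabla r=0$ there, and so is zero. The last integral is therefore positive for large $K$, and no subsequence of $\vu_\ep$ converges in $L^2_{\rm loc}((0,T)\times\Omega)$. \qed

\end{document}
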